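\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\ZFCm}{{\rm ZFC}^-}
\newcommand{\DC}{{\rm DC}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\Add}{{\rm Add}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\p}{\mathbb P}
\newcommand{\J}{\mathbb J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\forces}{\Vdash}

\title{ZFC without Power Set: Reflection Falls to Cohen Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gitman and Matthews proved that the scheme of dependent choices of length $\omega$ can fail in a model of $\ZFCm$ with unboundedly many cardinals. Their model lies in an extension of $L$ by a class tree iteration of Jensen's forcing, and their proof depends on the uniqueness of generics for that iteration. We give a short, self-contained proof using finite conditions. It shows that such a model appears whenever $\Ord$ many Cohen reals are added to any model of $\ZFC$. The original theorem follows because the tree iteration adds these Cohen reals.
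\end{abstract}

\maketitle

\section{Introduction}

\noindent In $\ZFC$, dependent choices along a definable class relation can be made by first reflecting the relation to a level of the von Neumann hierarchy. Without power sets this argument is unavailable, and its conclusion becomes an additional axiom scheme. Our base theory is $\ZFCm$: extensionality, empty set, pairing, union, infinity, the well-ordering principle, and the schemes of foundation, separation and collection. Replacement follows from the last two.

\begin{definition}
The \emph{$\DC_\omega$-scheme} says, of each formula $\varphi$ with parameters, that $\forall x\,\exists y\,\varphi(x,y)$ implies the existence of an $\omega$-sequence $b$ satisfying $\varphi(b\res n,b(n))$ for all $n$. A class is \emph{big} if it can be definably mapped onto each non-zero ordinal.
\end{definition}

\noindent Over $\ZFCm$, this scheme is equivalent to reflection to transitive sets (see \cite{GHJ,FGK}). Friedman, Gitman and Kanovei \cite{FGK} made it fail in a model in which all sets are countable. Gitman and Matthews, using unions of forcing extensions in the manner of Zarach \cite{Zar}, then obtained a model with no largest cardinal.

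\begin{theorem}[{\cite[Theorems 5.3, 5.4 and 5.6]{GM}}]\label{th:GM}
Suppose that $K$ is $L$-generic for the iteration of Jensen's forcing along $\Ord^{<\omega}$. Then some transitive proper class of $L[K]$ is a model of $\ZFCm$ in which the cardinals are unbounded and the $\DC_\omega$-scheme fails. Moreover, all proper classes of this model are big.
\end{theorem}

\noindent Their strategy is to attach generic reals to the nodes of $\Ord^{<\omega}$ and to keep only the sets added by well-founded subtrees. The difficulty is to make the tree of reals \emph{definable} in the resulting model. For this they use the main technical work of \cite{FGK}: the construction from $\diamondsuit$ of finite iterations of Jensen's forcing, and the proof that the associated tree iteration has the ccc and adds no unintended generics.

We keep the strategy, but define the tree from $\omega_1$ many auxiliary reals which are added together with it. A single density argument shows that the definition works (Proposition~\ref{prop:coding}). We also obtain separation and collection from one explicit name, with no recursive construction of antichains. Only basic forcing is assumed, and the ground model is arbitrary.

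\begin{theorem}\label{th:main}
Suppose that $V\models\ZFC$ and $C\subseteq\Add(\omega,\Ord)$ is $V$-generic. There is a transitive class $W$, definable from $V$ and $C$, such that $V\subseteq W\subseteq V[C]$ and:
\begin{enumerate}
\item $W\models\ZFCm$, and $W$ has the same cardinals as $V$.
\item The $\DC_\omega$-scheme fails in $W$.
\item All proper classes of $W$ are big.
\end{enumerate}
\end{theorem}

\noindent Theorem~\ref{th:GM} follows at once, since $L[K]$ includes an extension of $L$ by $\Add(\omega,\Ord)$ (Proposition~\ref{prop:Jensen}).

Several ingredients come from earlier work. Well-founded subtrees as supports go back to Jensen's separation of countable choice from dependent choice (see \cite[Theorem 8.12]{Jech}). Moving witnesses into disjoint copies of their supports is the idea behind the proofs of choice and collection in \cite{FGK,GM}, and our treatment of big classes follows \cite{GM}. Defining a set of reals from $\omega_1$ many generic codes is a device of Harrington \cite{Har}, based on the almost disjoint coding of Jensen and Solovay \cite{JS}. Our poset is a variant of the standard one for adding eventually different functions. Zapletal \cite[Lemma 7]{Zap} embedded that poset into a Cohen algebra when simplifying a theorem of Koppelberg and Shelah \cite{KS}, and Proposition~\ref{prop:Cohen} adapts his argument, including its use of generic thresholds. The contribution here is to combine these ideas into an elementary replacement for the tree iteration.

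\begin{remark}
Our witness to Theorem~\ref{th:GM} is not the submodel chosen in \cite{GM}. Jensen's forcing gives a counterexample relation of complexity $\Pi^1_2$, which is central to \cite{FGK}. That bound is not part of Theorem~\ref{th:GM}, and we do not claim it for our relation.
\end{remark}

\section{Preliminaries}

\subsection{Class forcing}

As usual, we regard $V$ as a transitive model over which generic filters exist. Classes of $V$ are definable with parameters, and a generic filter meets all dense classes. We present $\Add(\omega,\Ord)$ as the finite partial functions from $\Ord$ to $\omega$. Up to isomorphism, $\Ord$ may be replaced by any class in definable bijection with it, and $\omega$ by $V_\omega$.

\subsection{Jensen's forcing}

We need only the shape of the tree iteration, as defined in \cite[Section 2.4]{GM} and \cite{FGK}. There are $n$-step iterations $\J_n$, each an initial segment of the next. The first step $\J_1$ consists of perfect subtrees of $2^{<\omega}$, ordered by inclusion. It contains $2^{<\omega}$ and is closed under restricting a tree to the nodes comparable with one of its nodes. A condition in the tree iteration is a function $g$ on a finite subtree of $\Ord^{<\omega}$ such that $g(t)\in\J_{|t|}$ and $g(t)\res m=g(t\res m)$ for $m\leq|t|$. It is strengthened by enlarging its domain and strengthening its values.

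\begin{proposition}\label{prop:Jensen}
If $K$ is $L$-generic for this iteration, then there is an $L$-generic $C\subseteq\Add(\omega,\Ord)$, definable from $K$, with $L[C]\subseteq L[K]$.
\end{proposition}

\begin{proof}
Let $u_m$ be the tree of binary sequences comparable with $0^m1$. The $u_m$ form a maximal antichain of $\J_1$. For $s\in\Add(\omega,\Ord)$, let $e(s)$ be the condition which puts $u_{s(\beta)}$ at the node $\la\beta\ra$, for each $\beta\in\dom s$. Then $C=\{s\mid e(s)\in K\}$ is a filter.

Let $D\subseteq\Add(\omega,\Ord)$ be dense. By strengthening first coordinates, any condition $g$ can be extended, on the same domain, to some $g'\leq e(s)$ with $\dom s=\{\beta\mid\la\beta\ra\in\dom g\}$. If $s'\supseteq s$ is in $D$, then $g'\cup e(s'\setminus s)$ extends both $g$ and $e(s')$. Hence $C$ meets $D$. Applying $e$ to the conditions in a name shows that $L[C]\subseteq L[K]$.
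\end{proof}

\section{Coding a class tree with Cohen reals}

\noindent Work in $V$, and let $I$ be the disjoint union of $\omega_1$ and $\Ord^{<\omega}$. We use $\alpha$ for members of the first part and $t$ for members of the second, which we call \emph{nodes}. We write $t^-$ for the immediate predecessor of $t$; this notation always presumes that $t$ is not the root. A set $A\subseteq I$ is \emph{closed} if it contains the root and all initial segments of its nodes.

Our reals will be functions from $\omega$ to $V_\omega$. For sequences $x,y$ from $V_\omega$ of length greater than $k$, put
\[
[x,y]_k=\la x\res(k+1),\,y\res(k+1)\ra\in V_\omega .
\]
Note that $[x,y]_k$ is never $0$, and that its rank exceeds the rank of $y(k)$. We shall add reals $a_i$ for $i\in I$, requiring only that each $a_\alpha$ be eventually different from each sequence $k\mapsto[a_{t^-},a_t]_k$.

\begin{definition}
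A condition in $\p$ is a function $p$ on a finite closed subset of $I$ whose values are sequences from $V_\omega$, all of the same finite length $n_p$. We let $q\leq p$ if $\dom q\supseteq\dom p$, $q(i)\supseteq p(i)$ for all $i\in\dom p$, and
\begin{equation}\tag{$*$}
q(\alpha)(k)\neq[q(t^-),q(t)]_k\quad\text{whenever }\alpha,t\in\dom p\text{ and }n_p\leq k<n_q.
\end{equation}
For a closed set $A$, let $\p_A=\{p\in\p\mid\dom p\subseteq A\}$.
\end{definition}

\noindent The map $p\mapsto p\res A$ preserves the order, and $p\leq p\res A$. Two conditions of equal length which agree on their common domain are both extended by their union. So each $\p_A$ has the ccc, by the $\Delta$-system lemma.

\begin{lemma}\label{lem:pad}
Suppose that $A$ is closed, $p\in\p$, $q\in\p_A$ and $q\leq p\res A$. Then $p$ and $q$ are compatible.
\end{lemma}

\begin{proof}
Take any $N<\omega$ bounding the ranks of the entries $q(i)(k)$. Let $r$ agree with $q$ on $\dom q$. For $i\in\dom p\setminus A$, obtain $r(i)$ by padding $p(i)$ to length $n_q$, using the value $0$ if $i\in\omega_1$ and the value $N$ if $i$ is a node. Then $r\leq q$, since $n_r=n_q$. To see that $r\leq p$, consider an instance of $(*)$. If $\alpha,t\in A$, it holds because $q\leq p\res A$. If $\alpha\notin A$, its left side is $0$. If $\alpha\in A$ and $t\notin A$, its left side has rank at most $N$ and its right side has rank greater than $N$.
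\end{proof}

\noindent Let $G\subseteq\p$ be $V$-generic. By the lemma, $\p_A$ is a complete subposet of $\p$, so $G_A=G\cap\p_A$ is $V$-generic for $\p_A$. Put $a_i=\bigcup\{p(i)\mid p\in G,\ i\in\dom p\}$.

We can always enlarge the domain of a condition. We can also lengthen it, by appending $0$ at each $\alpha$ and arbitrary values at the nodes. Hence each $a_i$ is a real, and the reals $a_t$ are pairwise distinct. For reals $x,y$, define
\[
x\mathrel Ey\iff\text{for every }\alpha<\omega_1,\text{ the set }\{k\mid a_\alpha(k)=[x,y]_k\}\text{ is finite}.
\]
This definition is absolute and uses only the set parameter $\la a_\alpha\mid\alpha<\omega_1\ra$. The next proposition takes the place of uniqueness of generics.

\begin{proposition}\label{prop:coding}
Suppose that $T\in V$ is closed, $\omega_1\subseteq T$, and $x,y\in V[G_T]$ are reals. Then $x\mathrel Ey$ if and only if $\la x,y\ra=\la a_{t^-},a_t\ra$ for some $t\in T$.
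\end{proposition}

\begin{proof}
We have $a_{t^-}\mathrel Ea_t$ by $(*)$. Suppose now that $\la x,y\ra\neq\la a_{t^-},a_t\ra$ for all $t\in T$. By the ccc, $x$ and $y$ have $\p_T$-names $\dot x,\dot y$ mentioning only countably many coordinates. Thus, for some $\alpha<\omega_1$, they are $\p_A$-names, where $A=T\setminus\{\alpha\}$. Let $p_0\in G_A$ force in $\p_A$ that $\dot x,\dot y$ are reals and that $\la\dot x,\dot y\ra\neq\la\dot a_{t^-},\dot a_t\ra$ for all $t\in T$.

Fix $m<\omega$, and consider any $p\leq p_0$ with $\alpha\in\dom p$ and $n_p\geq m$. Distinct pairs of reals have distinct values of $[\cdot,\cdot]_k$ for all large $k$, and $\dom p$ is finite. So there are $q\leq p\res A$ in $\p_A$, a number $k$ with $n_p\leq k<n_q$, and $z\in V_\omega$, such that
\[
q\forces_{\p_A}[\dot x,\dot y]_k=\check z\qquad\text{and}\qquad z\neq[q(t^-),q(t)]_k\text{ for all }t\in A\cap\dom p.
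\]
Form $r\leq p,q$ as in Lemma~\ref{lem:pad}, taking $N\geq\rank z$, and then change $r(\alpha)(k)$ from $0$ to $z$. The result still extends $q$. It also still extends $p$: the affected instances of $(*)$ hold for $t\in A$ by the choice of $z$, and for $t\notin A$ by the choice of $N$. If this condition is in $G$, then $a_\alpha(k)=z=[x,y]_k$.

By density, $a_\alpha(k)=[x,y]_k$ for some $k\geq m$. As $m$ was arbitrary, $x\mathrel Ey$ fails.
\end{proof}

\noindent Next we obtain $G$ from Cohen reals. The idea is to enforce $(*)$ by one extra real $h$, arranging that the finite set $h(k)$ separates the two sides of the inequality.

\begin{proposition}\label{prop:Cohen}
From a $V$-generic $C\subseteq\Add(\omega,\Ord)$ we can define a $V$-generic $G\subseteq\p$ such that $V[G_A]\subseteq V[C]$ for every closed $A\in V$.
\end{proposition}

\begin{proof}
Since $I$ is in definable bijection with $\Ord$, we may view $C$ as adding, by finite conditions, a real $h$ and, for each $i\in I$, a real $c_i$ and a number $m_i<\omega$. Define $a_i(k)$ by recursion on $k$ and, for nodes, on the length of the node. We set $a_i(k)=c_i(k)$, with two exceptions:
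\begin{itemize}
\item If $k\geq m_\alpha$ and $c_\alpha(k)\notin h(k)$, then $a_\alpha(k)=0$.
\item If $k\geq m_t$ and using $c_t(k)$ would give $[a_{t^-},a_t]_k\in h(k)$, then $a_t(k)=\rank h(k)$.
\end{itemize}
Thus $a_\alpha(k)\in h(k)\cup\{0\}$ for $k\geq m_\alpha$, whereas $[a_{t^-},a_t]_k\notin h(k)\cup\{0\}$ for $k\geq m_t$.

For finite closed $d$ and $n\geq\max_{i\in d}m_i$, let $p_{d,n}=\la a_i\res n\mid i\in d\ra$. By the last observation, $p_{d',n'}\leq p_{d,n}$ whenever $d'\supseteq d$ and $n'\geq n$. So these conditions generate a filter $G$. Its restriction $G_A$ is generated by the $p_{d,n}$ with $d\subseteq A$, and so is computed from a set-sized part of $C$. It remains to prove genericity.

Let $D\subseteq\p$ be dense and let $s$ be a Cohen condition. By extending $s$, we may assume that for some finite closed $d$ and some $n$ it specifies exactly $h\res n$ and, for $i\in d$, the sequences $c_i\res n$ and numbers $m_i\leq n$. These data determine $p=p_{d,n}$. Choose $q\leq p$ in $D$, and extend $s$ by setting
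\begin{align*}
h(k)&=\{q(\alpha)(k)\mid\alpha\in d\cap\omega_1\}&&\text{for }n\leq k<n_q,\\
c_i(k)&=q(i)(k)&&\text{for }i\in d\text{ and }n\leq k<n_q,\\
c_i\res n_q&=q(i)\ \text{ and }\ m_i=n_q&&\text{for }i\in\dom q\setminus d.
\end{align*}
Inductively, no exception applies to a newly specified entry. For $\alpha\in d$ this is by the choice of $h(k)$, for $t\in d$ it is by $(*)$, and for $i\notin d$ it is because $k<m_i$. So the extended Cohen condition forces $q=p_{\dom q,\,n_q}\in G$. By density, $G$ meets $D$.
\end{proof}

\section{A union model without the \texorpdfstring{$\DC_\omega$}{DC}-scheme}

\noindent Fix a $V$-generic $G\subseteq\p$. Call a closed set $T\in V$ a \emph{support} if $\omega_1\subseteq T$ and the nodes of $T$ form a well-founded tree. Such a tree has a rank function in $V$, so it has no infinite branch in any extension. The union of two supports is a support, and every finite subset of $I$ is included in one. Our model is the directed union
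\[
W=\bigcup\{V[G_T]\mid T\text{ is a support}\}.
\]

From now on, a \emph{name} is a $\p_T$-name for some support $T$. We define in $V$ a forcing relation for truth in $W$. For atomic $\varphi$, let $p\forces\varphi$ mean that $p\res T\forces_{\p_T}\varphi$, where $T$ is any support for which the names in $\varphi$ are $\p_T$-names. By Lemma~\ref{lem:pad}, the choice of $T$ does not matter. The other clauses are the usual ones: $p$ forces a conjunction if it forces both conjuncts; $p\forces\neg\varphi$ if no $q\leq p$ forces $\varphi$; and $p\forces\exists x\,\varphi(x)$ if densely many $q\leq p$ force $\varphi(\dot x)$ for some name $\dot x$. The standard induction shows that this relation is definable for each formula, and that a statement holds in $W$ exactly when some condition in $G$ forces it.

Any automorphism $\pi$ of the tree $\Ord^{<\omega}$ definable in $V$ extends to $I$ by fixing $\omega_1$ pointwise. It then permutes the supports, the conditions and the names. By induction on formulas, $p\forces\varphi(\dot x_1,\dots,\dot x_l)$ if and only if $\pi(p)\forces\varphi(\pi(\dot x_1),\dots,\pi(\dot x_l))$. If $\pi$ fixes a support $T$ pointwise, then it fixes all $\p_T$-names.

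To prove collection, we would like to take the union of the supports of many witnesses, but that union may have an infinite branch. We therefore move the supports apart. Making $\omega$ many copies of each ensures that $G$ accepts at least one of them.

\begin{lemma}\label{lem:copies}
Suppose that $T$ is a support and $\la S_j,p_j\mid j<\lambda\ra\in V$, where each $S_j\supseteq T$ is a support and $p_j\in\p_{S_j}$. There are tree automorphisms $\pi_{j,n}$, for $j<\lambda$ and $n<\omega$, uniformly definable in $V$ and fixing $T$ pointwise, such that:
\begin{enumerate}
\item The sets $\pi_{j,n}[S_j]\setminus T$ are pairwise disjoint, and $R=T\cup\bigcup_{j,n}\pi_{j,n}[S_j]$ is a support.
\item If $p_j\res T\in G$, then $\pi_{j,n}(p_j)\in G$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta>0$ such that the nodes of $T$ and of all the $S_j$ lie in $\theta^{<\omega}$. Let $\pi_{j,n}$ exchange
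\[
t\cat\la\beta\ra\cat v\qquad\text{and}\qquad t\cat\la\theta\cdot(\omega\cdot j+n+1)+\beta\ra\cat v
\]
whenever $t\in T$, $\beta<\theta$, $t\cat\la\beta\ra\notin T$ and $v\in\Ord^{<\omega}$, and let it fix all other nodes.

For a node in $\pi_{j,n}[S_j]\setminus T$, the entry at which it leaves $T$ determines $j$ and $n$. This gives disjointness. It also shows that an infinite branch through $R$, which must leave $T$, would lie in a single $\pi_{j,n}[S_j]$. That is impossible, so (1) holds.

For (2), let $q\leq p_j\res T$. Since $\dom q$ is finite, it misses $\pi_{j,n}[S_j]\setminus T$ for some $n$. With $A=T\cup\dom q$, we have $\pi_{j,n}(p_j)\res A=p_j\res T$. So $q$ is compatible with $\pi_{j,n}(p_j)$ by Lemma~\ref{lem:pad}. Hence $\{\pi_{j,n}(p_j)\mid n<\omega\}$ is predense below $p_j\res T$.
\end{proof}

\begin{theorem}\label{th:ZFC}
The model $W$ satisfies $\ZFCm$ and has the same cardinals as $V$.
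\end{theorem}

\begin{proof}
Since $W$ is a directed union of ccc extensions of $V$, only separation and collection need proof. Fix $u\in W$ and a formula $\varphi(x,y)$ with parameters in $W$, and let $\psi(x,y)$ be $x\in u\wedge\varphi(x,y)$. We shall find a set $w\in W$ of pairs satisfying $\psi$ in $W$, such that
\[
\dom w=\{x\mid W\models\exists y\,\psi(x,y)\}.
\]
The range of $w$ then witnesses collection. When $y$ does not occur in $\varphi$, the domain of $w$ witnesses separation.

Fix a support $T$, a $\p_T$-name $\dot u$ for $u$, and $\p_T$-names for the other parameters. In $V$, consider the set of pairs $\la\dot x,r\ra\in\dom\dot u\times\p_T$ for which there are a support $S\supseteq T$, a condition $p\in\p_S$ and a $\p_S$-name $\dot y$ with
\[
p\res T=r\qquad\text{and}\qquad p\forces\psi(\dot x,\dot y).
\]
Using collection and choice in $V$, list these pairs as $\la\dot x_j,r_j\ra$ for $j<\lambda$, and choose witnesses $S_j,p_j,\dot y_j$. Take $\pi_{j,n}$ and $R$ from Lemma~\ref{lem:copies}, and let
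\[
w=\bigl\{\la(\dot x_j)_G,\pi_{j,n}(\dot y_j)_G\ra\bigm| j<\lambda,\ n<\omega,\ \pi_{j,n}(p_j)\in G_R\bigr\}.
\]
All the names here are $\p_R$-names and are listed in $V$, so $w\in V[G_R]\subseteq W$. Each pair in $w$ satisfies $\psi$, because $\pi_{j,n}(p_j)\forces\psi(\dot x_j,\pi_{j,n}(\dot y_j))$.

Conversely, suppose that $W\models\psi(x,y)$. Choose names $\dot x\in\dom\dot u$ and $\dot y$ for $x$ and $y$, and $p\in G$ forcing $\psi(\dot x,\dot y)$. Then $\la\dot x,p\res T\ra=\la\dot x_j,r_j\ra$ for some $j$. Since $p_j\res T=p\res T\in G$, some $\pi_{j,n}(p_j)$ is in $G$. Therefore $x\in\dom w$.
\end{proof}

\begin{theorem}\label{th:notDC}
An instance of the $\DC_\omega$-scheme is false in $W$.
\end{theorem}

\begin{proof}
The sequence $\la a_\alpha\mid\alpha<\omega_1\ra$ belongs to $W$, so $E$ is definable there. Each $a_t$ also belongs to $W$. By Proposition~\ref{prop:coding}, the $E$-related pairs in $W$ are exactly the pairs $\la a_{t^-},a_t\ra$.

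In $W$, call a sequence from $\dom E$ a \emph{chain} if each term is $E$-related to the next. Every node has an immediate successor, so every finite chain can be extended. Applied to the formula ``if $x$ is a finite chain, then so is $x\cat\la y\ra$'', the $\DC_\omega$-scheme would produce an infinite chain $b\in W$.

Choose a support $T$ with $b\in V[G_T]$. By Proposition~\ref{prop:coding}, there are $t_n\in T$ with $\la b(n),b(n+1)\ra=\la a_{t_n^-},a_{t_n}\ra$. As the reals $a_t$ are distinct, $t_{n+1}^-=t_n$ for all $n$. This contradicts the well-foundedness of $T$.
\end{proof}

\noindent Only the additional assertion about big classes remains. For it we need the analogue of \cite[Lemma 5.5]{GM}.

\begin{lemma}\label{lem:intersection}
If $S_0,S_1$ are supports and $T=S_0\cap S_1$, then $V[G_{S_0}]\cap V[G_{S_1}]=V[G_T]$.
\end{lemma}

\begin{proof}
A counterexample of least rank would be a subset of a set in $V[G_T]$, which can be well-ordered there. So it suffices to show that a set of ordinals $z$ in the intersection belongs to $V[G_T]$. Take a $\p_{S_0}$-name $\dot z_0$ and a $\p_{S_1}$-name $\dot z_1$ for $z$, and $q\in G_{S_0\cup S_1}$ forcing $\dot z_0=\dot z_1$. We claim that $\xi\in z$ if and only if
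\[
\text{some }r\leq q\res S_0\text{ in }\p_{S_0}\text{ forces }\check\xi\in\dot z_0\text{ and has }r\res T\in G_T.
\]
This will show that $z\in V[G_T]$.

The forward direction is clear. Suppose that $r$ is as displayed but $\xi\notin z$. Choose $r'\in G_{S_1}$, below both $q\res S_1$ and $r\res T$, forcing $\check\xi\notin\dot z_1$. Since $r\res S_1=r\res T$, Lemma~\ref{lem:pad} gives a common extension of $r$ and $r'$. It lies below $q\res S_0$ and $q\res S_1$. It therefore lies below $q$, because the coordinates $\alpha,t^-,t$ of each instance of $(*)$ lie together in $S_0$ or together in $S_1$. This contradicts $q\forces\dot z_0=\dot z_1$.
\end{proof}

\begin{theorem}\label{th:big}
All proper classes of $W$ are big.
\end{theorem}

\begin{proof}
Let $\varphi(y)$ define a proper class $X$ of $W$ from parameters in $V[G_T]$, where $T$ is a support. If the elements of $X$ have unbounded rank, then their ranks form a class of order type $\Ord$, so $X$ is big. Otherwise, let $\gamma$ exceed all their ranks, and let $\dot u$ be a $\p_T$-name for $u=V_\gamma^{V[G_T]}$. By separation, $X\not\subseteq u$. So there are a support $S\supseteq T$, a $\p_S$-name $\dot y$ and $p\in G_S$ forcing $\varphi(\dot y)\wedge\dot y\notin\dot u$.

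Given $\lambda>0$, apply Lemma~\ref{lem:copies} with $S_j=S$ and $p_j=p$ for all $j<\lambda$. Let $n_j$ be least with $\pi_{j,n_j}(p)\in G$, and put $y_j=\pi_{j,n_j}(\dot y)_G$. The sequence $\la y_j\mid j<\lambda\ra$ is in $V[G_R]$. Each $y_j$ lies in $X\setminus u$, and hence outside $V[G_T]$. By Lemma~\ref{lem:intersection}, the $y_j$ are distinct. Sending $y_j$ to $j$, and the rest of $X$ to $0$, maps $X$ onto $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:GM}]
Given $C$, take $G$ from Proposition~\ref{prop:Cohen}. Then $V\subseteq W\subseteq V[C]$, and Theorems~\ref{th:ZFC}, \ref{th:notDC} and~\ref{th:big} give Theorem~\ref{th:main}. For Theorem~\ref{th:GM}, apply this to $L$ and the filter $C$ of Proposition~\ref{prop:Jensen}. The resulting model $W$ is definable from $K$, satisfies $L\subseteq W\subseteq L[K]$, and has all the cardinals of $L$.
\end{proof}

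\begin{thebibliography}{FGK19}

\bibitem[FGK19]{FGK}
S.-D. Friedman, V. Gitman and V. Kanovei, \emph{A model of second-order arithmetic satisfying AC but not DC}, J. Math. Log. 19 (2019). arXiv:1808.04732.

\bibitem[GHJ16]{GHJ}
V. Gitman, J. D. Hamkins and T. A. Johnstone, \emph{What is the theory ZFC without power set?}, Math. Log. Q. 62 (2016), 391--406.

\bibitem[GM22]{GM}
V. Gitman and R. Matthews, \emph{ZFC without power set II: Reflection strikes back}, arXiv preprint, June 2022.

\bibitem[Har77]{Har}
L. Harrington, \emph{Long projective wellorderings}, Ann. Math. Logic 12 (1977), 1--24.

\bibitem[Jec73]{Jech}
T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem[JS70]{JS}
R. B. Jensen and R. M. Solovay, \emph{Some applications of almost disjoint sets}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84--104.

\bibitem[KS96]{KS}
S. Koppelberg and S. Shelah, \emph{Subalgebras of Cohen algebras need not be Cohen}, 1996. arXiv:math/9610227.

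\bibitem[Zap94]{Zap}
J. Zapletal, \emph{Semi-Cohen versus Cohen algebras}, 1994. arXiv:math/9411208.

\bibitem[Zar82]{Zar}
A. Zarach, \emph{Unions of ${\rm ZF}^-$-models which are themselves ${\rm ZF}^-$-models}, in: Logic Colloquium '80, North-Holland, 1982, 315--342.

\end{thebibliography}

\end{document}
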